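\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of the percolation bound\\ for Bak-Sneppen avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gillett, Meester and Nuyens proved that the avalanche critical value of the Bak-Sneppen model on a locally finite graph is at most the critical value of site percolation. We give a short proof of this theorem, and of the stochastic domination behind it. Call a vertex open if it has been selected by the avalanche or if its fitness is at most the threshold. Exchanging two independent uniform random variables shows that no update lowers the probability that the open cluster of the origin is large, and the theorem follows. The proof uses no auxiliary coupled process and no conditional distributions.
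\end{abstract}

\section{Introduction and main results}

In the evolution model of Bak and Sneppen \cite{BS}, every vertex of a finite graph carries a number in $(0,1)$, its {\em fitness}. A step of the model {\em selects} the vertex of least fitness, and then {\em updates} this vertex and each of its neighbours, which means that they receive fresh independent uniform $(0,1)$ fitnesses. The evolution splits into bursts of activity below a given threshold. These bursts, known as avalanches, also make sense on infinite graphs.

Throughout, $G$ is a connected, locally finite graph with vertex set $V$ and a fixed origin $o$, and $0<p<1$.

\begin{definition}\label{def}
The $p$-avalanche on $G$ selects $o$ in its first step. Each later step selects the vertex of least fitness among those updated so far, provided this fitness is at most $p$; otherwise the avalanche stops. In every step the selected vertex and its neighbours are updated. The range $r^{BS}_G(p)$ is the number of vertices that are ever updated.
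\end{definition}
In \cite{GMN}, the vertices not yet updated are given fitness $1$, which amounts to the same thing. The {\em avalanche critical value} is
\[ p_c^{BS}(G)=\inf\{p:\PP(r^{BS}_G(p)=\infty)>0\}, \]
with $\inf\emptyset=1$. On a transitive graph the choice of $o$ is immaterial.

Meester and Znamenski \cite{MZ1,MZ2} related critical values of this kind to the stationary distribution of the model on a large circle. Recently H\'enard \cite{Hen} completed their programme, and showed that on large $d$-dimensional tori the stationary fitnesses are asymptotically independent and uniform on $(p_c^{BS}(\mathbb{Z}^d),1)$.

Gillett, Meester and Nuyens \cite{GMN} bounded $p_c^{BS}(G)$ from both sides. Their lower bound is a comparison with a branching process. We recall it first, phrased as a counting argument.

\begin{proposition}\label{lower}
If all degrees in $G$ are at most $\Delta$, then $p_c^{BS}(G)\ge 1/(\Delta+1)$.
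\end{proposition}
{\bf Proof:} Every selection after the first uses up a different fitness that is at most $p$. So if there are more than $n$ steps, then at least $n$ of the first $(\Delta+1)n$ fitnesses drawn are at most $p$. When $(\Delta+1)p<1$, this binomial probability is exponentially small in $n$.~\hfill$\Box$

\medskip
The subject of this note is their upper bound, the main theorem of \cite{GMN}. Consider site percolation on $G$ in which $o$ is open and the other vertices are open independently with probability $p$. Let $r_G^{site}(p)$ be the number of vertices in or adjacent to the open cluster of $o$. By local finiteness, it is infinite exactly when the cluster is, so the critical value of site percolation is $p_c^{site}(G)=\inf\{p:\PP(r^{site}_G(p)=\infty)>0\}$. We prove the theorem in the strong form given in \cite[Section 6]{GMN}, with stochastic domination and without transitivity.

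\begin{theorem}[Gillett, Meester and Nuyens]\label{main}
For every $p\in(0,1)$ and every $m\in\{1,2,\ldots\}\cup\{\infty\}$,
\begin{equation}\label{dom}
\PP\big(r^{BS}_G(p)\ge m\big)\ \ge\ \PP\big(r^{site}_G(p)\ge m\big).
\end{equation}
In particular, $p_c^{BS}(G)\le p_c^{site}(G)$.
\end{theorem}

Site percolation on the $\Delta$-regular tree $T_\Delta$ has critical value $1/(\Delta-1)$. On $\mathbb{Z}^d$, Heydenreich and Matzke \cite{HM} proved that $p_c^{site}=(2d)^{-1}+\frac52(2d)^{-2}+O(d^{-3})$. This gives the following bounds.\footnote{In \cite{GMN} the bound for $\mathbb{Z}^d$ is stated with $1$ in place of $\frac52$. That coefficient belongs to the expansion for bond percolation \cite{HS}; the comparison with site percolation yields $\frac52$.}

\begin{corollary}
For $\Delta\ge2$, and as $d\to\infty$, respectively,
\[ \frac1{\Delta+1}\le p_c^{BS}(T_\Delta)\le\frac1{\Delta-1},\qquad
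\frac1{2d+1}\le p_c^{BS}(\mathbb{Z}^d)\le \frac1{2d}+\frac{5}{2(2d)^2}+O\big(d^{-3}\big). \]
\end{corollary}

The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{GMN}. It has four stages. Following the locking thresholds of \cite{MZ1}, fitnesses are replaced by their conditional distributions. A second process is then built from these distributions. An induction shows that the avalanche dominates this process, and a separate argument identifies its law as that of a percolation cluster. Here all four stages are replaced by one exchange of two random variables.

The guiding intuition, that overwriting a non-minimal fitness should help the avalanche, is already in \cite[Section 3.1]{GMN}. The devices that turn it into a proof are classical as well. Comparing percolation models one coordinate at a time is familiar from McDiarmid \cite{McD}, and exchanging two independent copies is the usual proof of Chebyshev's association inequality, the one-variable case of Harris' inequality \cite{Har}. Our contribution is a choice of open vertices for which these devices apply directly to the avalanche.

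Section \ref{sec2} defines the open vertices, Section \ref{sec3} contains the exchange, and Section \ref{sec4} deduces Theorem \ref{main}. These sections rely on no outside results. Two extensions are noted in Section \ref{sec5}.

\section{The avalanche, one update at a time}\label{sec2}

Take independent uniform $(0,1)$ random variables $X_j$, indexed by the disjoint union of $V$ and $\{1,2,\ldots\}$. We discard the null event that two of them are equal. Each vertex $v$ starts with fitness $X_v$. This value has no effect on the avalanche, which ignores $v$ until it has been updated. Within each step, carry out the updates one at a time, according to a fixed ordering of $V$, and let the $k$th update overall assign the fitness $X_k$. This constructs the $p$-avalanche. Write $r=r_G^{BS}(p)$, and let $\tau\le\infty$ be the total number of updates.

\begin{definition}
At any moment, a vertex is open if it has already been selected or if its current fitness is at most $p$, and closed otherwise. The origin counts as selected from the start. We write $\omega_k$ for the set of open vertices just after the $k$th update, with $\omega_k=\omega_\tau$ for $k>\tau$.
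\end{definition}
The initial set $\omega_0=\{o\}\cup\{v\in V:X_v\le p\}$ is site percolation with the origin open. A vertex is already open when it is selected, so $\omega_{k-1}$ and $\omega_k$ can differ only at the vertex of the $k$th update.

We need one standard fact (see, for instance, \cite[Section 2]{Hen}).

\begin{lemma}\label{stop}
Almost surely, $r<\infty$ implies $\tau<\infty$.
\end{lemma}
{\bf Proof:} Almost surely, $X_1,X_2,\ldots$ contains arbitrarily long runs of values above $p$. Suppose that $r<\infty=\tau$. A step has at most $r$ updates, so some run covers $r+1$ consecutive steps, not including the first step. Each of them reduces the number of updated vertices with fitness at most $p$. This is impossible, since that number is at most $r$.~\hfill$\Box$

\section{A monotonicity principle}\label{sec3}

An update can close a vertex only if that vertex has never been selected. But then the avalanche would have run the same course had the old fitness been larger. So we may exchange the old and the new fitness, and the update opens the vertex instead.

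\subsection{The exchange}

A family $\mathcal{A}$ of subsets of $V$ is {\em increasing} if it contains every superset of each of its members.

\begin{proposition}\label{mono}
For every measurable increasing family $\mathcal{A}$ and every $k\ge1$,
\[ \PP(\omega_{k-1}\in\mathcal{A})\le\PP(\omega_k\in\mathcal{A}). \]
\end{proposition}
{\bf Proof:} For $j\in V\cup\{1,\ldots,k-1\}$, let $E_j$ be the event that the $k$th update takes place and overwrites the variable $X_j$. These events are disjoint, and outside their union $\omega_k=\omega_{k-1}$. By summing over $j$, it therefore suffices to show that
\begin{equation}\label{swap}
\PP\big(E_j,\ \omega_{k-1}\in\mathcal{A},\ \omega_k\notin\mathcal{A}\big)\ \le\
\PP\big(E_j,\ \omega_{k-1}\notin\mathcal{A},\ \omega_k\in\mathcal{A}\big).
\end{equation}
Take an outcome in the event on the left, and let $v$ be the vertex of the $k$th update. As $\mathcal{A}$ is increasing, this update closes $v$. Hence $v$ has not been selected so far, and $X_j\le p<X_k$.

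Now exchange the values of $X_j$ and $X_k$. Before the $k$th update, $X_k$ is not used, and $X_j$ serves only as a fitness of $v$, which the exchange raises. By induction on the steps, all selections before the $k$th update stay the same: the selected vertex is not $v$, so it keeps its fitness, and no other fitness has decreased. Thus $E_j$ still occurs, and through the first $k$ updates nothing changes at vertices other than $v$. However, $v$ is now closed before the $k$th update and open after it. In other words, $\omega_{k-1}$ and $\omega_k$ have traded places, and the new outcome lies in the event on the right of (\ref{swap}).

Exchanging $X_j$ and $X_k$ is a measure-preserving bijection, so (\ref{swap}) follows.~\hfill$\Box$

\subsection{An example}

Let $G=\mathbb{Z}$ and $p=0.7$, with updates made from left to right. Suppose the first step assigns $(X_1,X_2,X_3)=(0.9,0.2,0.5)$ to the vertices $-1,0,1$. The second step selects $0$ again, and if $X_6=0.8$, the sixth update closes the vertex $1$. After the exchange we have $X_3=0.8$ and $X_6=0.5$. The second step still selects $0$, and the sixth update now opens the vertex $1$.

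The argument cannot be reversed. If $X_3=0.8$ and $X_6=0.1$, the sixth update opens the vertex $1$, but after the exchange this vertex is selected in the second step. This is why (\ref{swap}) is only an inequality.

\section{The cluster of the origin}\label{sec4}

{\bf Proof of Theorem \ref{main}:} For $\omega\subset V$, let $\rho(\omega)$ be the number of vertices in or adjacent to the cluster of $o$ in $\omega$, with $\rho(\omega)=0$ if $o\notin\omega$. The family $\{\omega:\rho(\omega)\ge m\}$ is increasing, and $\rho(\omega_0)$ is distributed as $r_G^{site}(p)$.

Suppose that $\tau\le k$. The avalanche has stopped, so every neighbour of a selected vertex has been updated and has fitness above $p$. Such a neighbour is open only if it has been selected itself. The cluster of $o$ in $\omega_k$ therefore consists of selected vertices, and $\rho(\omega_k)\le r$. Applying Proposition \ref{mono} $k$ times, we obtain
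\[ \PP(\tau\le k,\ r<m)\ \le\ \PP\big(\rho(\omega_k)<m\big)\ \le\ \PP\big(\rho(\omega_0)<m\big). \]
As $k\to\infty$, the left side tends to $\PP(r<m)$ by Lemma \ref{stop}. This proves (\ref{dom}), and the case $m=\infty$ gives $p_c^{BS}(G)\le p_c^{site}(G)$.~\hfill$\Box$

\section{Final remarks and extensions}\label{sec5}

A second critical value considered in \cite{GMN} is $\widehat p_c^{BS}(G)=\inf\{p:\mathbb{E}[r_G^{BS}(p)]=\infty\}$. It obeys the same bounds. Indeed, $\widehat p_c^{BS}(G)\le p_c^{BS}(G)$ by definition, and the exponential estimate in the proof of Proposition \ref{lower} makes the expected range finite for $p<1/(\Delta+1)$.

Finally, minimality entered the proof of Proposition \ref{mono} through one property only: raising the fitness of a vertex that is not selected leaves the selection unchanged. The same property holds if each step selects uniformly at random among the updated vertices with fitness at most $p$. To see this, give every step its own independent uniform priorities on $V$, select the eligible vertex of highest priority, and keep the priorities fixed during the exchange. The rest of the proof is unaffected. Hence Theorem \ref{main} also holds for avalanches of the discrete Bak-Sneppen model \cite{BK,PV}, where $p$ is the probability of drawing the lower of the two fitness values.

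\end{document}
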